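\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\DIM}{DIM}

\begin{document}
\title[Spectral measures for big wreath products]
{Spectral measures for big wreath products from Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wreath products, generalized regular representations, spectral measures, $z$-measures, Whittaker kernel}

\begin{abstract}
Let $G$ be a finite group. Strahov constructed generalized regular representations of the wreath product of $G$ with the infinite symmetric group $S(\infty)$, and expressed their spectral measures through those of $S(\infty)$. We give a short proof of his theorem. It consists of Parseval's identity on $G^n$ and the formula for the moments of the Dirichlet distribution. It uses neither Schur functions nor the irreducible characters of wreath products. The formulas for the multiple $z$-measures and for the correlation functions follow quickly, and the argument also works for compact $G$. We correct the parameters in the original statement: they must be the Fourier coefficients of the class function defining the representation, and not its values.
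\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and statement of the problem}
Harmonic analysis on $S(\infty)$ is built around a family $T_a$, $a\in\C\setminus\{0\}$, of deformations of the two-sided regular representation, due to Kerov, Olshanski and Vershik \cite{KOV}. Each $T_a$ comes with a character $\chi_a$, that is, a normalized central positive definite function on $S(\infty)$. The extreme characters are indexed by the Thoma simplex $\Omega$ \cite{Thoma}, and $\chi_a$ is their average with respect to a probability measure $P_a$ on $\Omega$. Borodin and Olshanski \cite{B,BO1} showed that a random dilation turns $P_a$ into a determinantal point process, the Whittaker process.

Now let $G$ be a finite group with conjugacy classes $c_1,\ldots,c_k$. Put $G_n=G^n\rtimes S(n)$ and $G_\infty=\bigcup_nG_n$. To each $\bz=(z_1,\ldots,z_k)\in(\C\setminus\{0\})^k$, Strahov \cite{S1} attached a representation $T_\bz$ of $G_\infty\times G_\infty$ and a character $\chi_\bz$ of $G_\infty$. The problem is to find the spectral measure $P_\bz$, which represents $\chi_\bz$ as an average of extreme characters.

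The answer is the main result of \cite{S1}, Theorem 10.2. It is deduced there from a formula for $\chi_\bz$ (Theorem 8.1), and is then translated into a formula for correlation functions (Theorem 11.2). We prove all three theorems without using any result of \cite{S1}. All references to that paper are to its arXiv text.

Let $(\pi_l,V_l)$, $1\le l\le k$, be the irreducible unitary representations of $G$, with characters $\gamma^l$ and dimensions $d_l$. Let $z$ be the function on $G$ equal to $z_i$ on $c_i$. Define $a_l$, $\tau_l$ and $\tau$ by
\begin{equation}\label{a}
z=\sum_{l=1}^ka_l\gamma^l,\qquad \tau_l=|a_l|^2,\qquad
\tau=\sum_{l=1}^k\tau_l=\frac1{|G|}\sum_{g\in G}|z(g)|^2 .
\end{equation}
The numbers $a_l=|G|^{-1}\sum_gz(g)\overline{\gamma^l(g)}$ are the same as in \cite{S1}. Some of them may vanish.

\subsection{Summary of results}
\subsubsection{The character}
Theorem \ref{ThmChar} writes $\chi_\bz(x)$ as a sum over the colorings of the cycles of $x$ in $k$ colors. The cycles of color $l$ contribute a value of the character $\chi_{a_l}$ of $S(\infty)$.

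\subsubsection{The spectral measure}
An extreme character of $G_\infty$ is a sum over the same colorings. A term-by-term comparison gives the main result, Theorem \ref{ThmMain}: to sample from $P_\bz$, take independent samples from $P_{a_1},\ldots,P_{a_k}$ and scale them by an independent Dirichlet vector with parameters $\tau_1,\ldots,\tau_k$. The proof occupies Sections \ref{ProofChar} and \ref{ProofMain}.

\subsubsection{Consequences}
Theorem \ref{ThmZ} recovers the multiple $z$-measures, and Theorem \ref{ThmCorr} recovers the correlation functions. The latter also shows that one common random dilation turns $P_\bz$ into independent Whittaker processes. Section \ref{SecCompact} treats compact groups.

\subsubsection{A correction}
Theorems 10.2 and 11.2 of \cite{S1} are printed with $z_l$ as the parameter of the $l$th spectral measure and of the $l$th Whittaker process, and with gamma variables of parameter $|z_l|^2$ in the lifting. In that form they already fail for the group of order two; see Section \ref{SecExample} and Remark \ref{RemCorr}. In these three places $z_l$ has to be replaced by $a_l$, in agreement with Theorem 8.1 of \cite{S1}. We prove the corrected statements for all $G$ and all $\bz$.

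\subsection{Remarks on earlier work}
\subsubsection{}
The proof in \cite{S1} first expands $\chi_\bz$ in the irreducible characters of $G_n$, using the characteristic map for wreath products and the hook-content formula. It then interprets the coefficients as a harmonic function on a branching graph, and compares integrals of extended Schur functions with the help of the theorem on the support of $P_a$. The sequel \cite{S2}, which treats compact $G$, also passes through the explicit coefficients and the branching graph. We know of no other proof.

Our proof of the main theorem omits all these steps. The reason is that we take the Fourier transform on the subgroup $G^n$ only. This already separates the colors, and the remaining sums over symmetric groups need not be evaluated, because they are the ones that define $P_{a_l}$.

\subsubsection{}
The objects in Section \ref{SecRep} are those of \cite{S1}, modeled on \cite{KOV}; only the verifications are shortened. The expansion \eqref{a} and the use of Dirichlet moments in the last step also come from \cite{S1}. The representations $\rho_u$ below are classical, see \cite[Chapter 4]{JK}, and are the starting point for the construction of irreducible representations in \cite{HHH}, on which \cite{S2} relies. For the classification of the extreme characters of $G_\infty$ see Hirai and Hirai \cite{HiHi} and Hora and Hirai \cite{HoHi}. It explains why the problem is posed as it is, but plays no part in our argument.

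\subsubsection{}
The paper \cite{S1} also classifies the central measures on the space of $G$-virtual permutations. That result is independent of the spectral problem, and we do not discuss it.

\section{The representation $T_\bz$}\label{SecRep}
\subsection{The group $G_n$}
The product in $G_n$ is $(g,s)(h,t)=\bigl((g_ih_{s^{-1}(i)})_{i=1}^n,st\bigr)$. We regard $G^n$ and $S(n)$ as subgroups, so that $(h,t)=ht$. The number of cycles of a permutation $s$, including fixed points, is denoted by $[s]$.

Let $x=(g,s)\in G_n$. For a cycle $C=(i_1\to\cdots\to i_r\to i_1)$ of $s$, the cycle-product $x_C=g_{i_r}\cdots g_{i_1}$ is defined up to conjugacy. Put
\[
Z(x)=\prod_Cz(x_C).
\]
Here and below $C$ runs over all cycles of the permutation in question, viewed as a permutation of $\{1,\ldots,n\}$.

\subsection{Virtual permutations and the Ewens measure}
The group $G_n$ acts faithfully on $G\times\{1,\ldots,n\}$ by $(g,s)(v,i)=(g_{s(i)}v,s(i))$. For $x=(g,s)\in G_{n+1}$, let $\pr(x)\in G_n$ be the first return map of $x$ to $G\times\{1,\ldots,n\}$. Thus $n+1$ is deleted from its cycle, and if $j=s(n+1)\le n$, then $g_j$ becomes $g_jg_{n+1}$. This is the canonical projection of \cite{S1}.

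Put $\varepsilon(x)=z(g_{n+1})$ if $s(n+1)=n+1$, and $\varepsilon(x)=1$ otherwise. For $w,w'\in G_n$ we have
\begin{equation}\label{proj}
\begin{gathered}
\pr(wxw')=w\pr(x)w',\qquad \varepsilon(wxw')=\varepsilon(x),\\
Z(x)=\varepsilon(x)Z(\pr(x)).
\end{gathered}
\end{equation}
The first two relations hold because $w$ and $w'$ fix $G\times\{n+1\}$ pointwise. The third holds because the surviving cycles keep their cycle-products.

A fiber of $\pr$ has $n|G|$ elements that move $n+1$, and one element fixing $n+1$ for each value of $g_{n+1}$. So the sum of $|\varepsilon|^2$ over a fiber is $|G|(n+\tau)$. Hence
\[
\mu_n(x)=\frac{|Z(x)|^2}{|G|^n(\tau)_n},\qquad (\tau)_n=\tau(\tau+1)\cdots(\tau+n-1),
\]
is a consistent family of probability measures on the groups $G_n$. Its projective limit $\mu$ is the Ewens measure on $\mathfrak S_G=\varprojlim G_n$.

\subsection{Definition of $T_\bz$ and $\chi_\bz$}
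A pair $W=(w_1,w_2)\in G_\infty\times G_\infty$ acts on $y=(y_n)\in\mathfrak S_G$ by $(yW)_n=w_2^{-1}y_nw_1$, for all $n$ such that $w_1,w_2\in G_n$. Set
\[
(T_\bz(W)F)(y)=\frac{Z(w_2^{-1}y_nw_1)}{Z(y_n)}\,F(yW),\qquad F\in L^2(\mathfrak S_G,\mu).
\]
By \eqref{proj} the action is well defined and the ratio does not depend on $n$. The ratio is visibly a multiplicative cocycle. Its squared modulus is the Radon--Nikodym derivative $\mu(d(yW))/\mu(dy)$, as one sees on cylinder sets. Therefore $T_\bz$ is a unitary representation. Its character is by definition $\chi_\bz(x)=\langle T_\bz(x,e)1,1\rangle$, that is,
\begin{equation}\label{chi}
\chi_\bz(x)=\frac1{|G|^n(\tau)_n}\sum_{y\in G_n}Z(yx)\overline{Z(y)},\qquad x\in G_n.
\end{equation}

For trivial $G$ and $z=a$ this is the character $\chi_a$ of \cite{KOV}. Thus $\chi_a(s)=Q_a(s)/(|a|^2)_m$ for $s\in S(m)$, where
\[
Q_a(s)=\sum_{t\in S(m)}a^{[ts]}\,\bar a^{[t]}.
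\]
We use $Q_a$ for all $a\in\C$ and for permutations of any finite set. For the empty set $Q_a=1$.

\section{A formula for $\chi_\bz$}
\subsection{Colorings}
A \emph{coloring} is a map $u:\{1,\ldots,n\}\to\{1,\ldots,k\}$. Let $n_l=|u^{-1}(l)|$, and let $S_u\cong S(n_1)\times\cdots\times S(n_k)$ be the stabilizer of $u$ in $S(n)$. Then $s\in S_u$ exactly when each cycle $C$ of $s$ has a single color $u(C)$. In this case let $s^{(l)}$ be the restriction of $s$ to $u^{-1}(l)$, and for $x=(g,s)$ put
\[
\theta_u(x)=\prod_C\frac{\gamma^{u(C)}(x_C)}{d_{u(C)}^{\,|C|}} .
\]

\begin{thm}\label{ThmChar}
For $x=(g,s)\in G_n$,
\begin{equation}\label{key}
\chi_\bz(x)=\frac1{(\tau)_n}\sum_{u:\,s\in S_u}\theta_u(x)\prod_{l=1}^kQ_{a_l}\bigl(s^{(l)}\bigr).
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{ThmChar}}\label{ProofChar}
The group $G^n\rtimes S_u$ has a unitary representation $\rho_u$ on $V_{u(1)}\otimes\cdots\otimes V_{u(n)}$, given by
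\[
\rho_u(g,s)\bigotimes_iv_i=\bigotimes_i\pi_{u(i)}(g_i)\,v_{s^{-1}(i)}.
\]
Computing the trace in a product basis, we get
\[
\tr\rho_u(x)=\sum_{j_1,\ldots,j_n}\prod_i\pi_{u(i)}(g_i)_{j_i,\,j_{s^{-1}(i)}}
=\prod_C\gamma^{u(C)}(x_C)=\theta_u(x)\dim\rho_u .
\]
Insert $z=\sum_la_l\gamma^l$ into each factor of $Z$ and multiply out:
\begin{equation}\label{expand}
Z(g,s)=\sum_{u:\,s\in S_u}a_u(s)\tr\rho_u(g,s),\qquad a_u(s)=\prod_la_l^{[s^{(l)}]}.
\end{equation}

The restrictions of the $\rho_u$ to $G^n$ are irreducible and pairwise inequivalent. So Schur orthogonality, which is Parseval's identity on $G^n$, gives for any operators $A$ and $B$ on the respective spaces
\[
\frac1{|G|^n}\sum_{h\in G^n}\tr(\rho_u(h)A)\,\overline{\tr(\rho_{u'}(h)B)}=
\begin{cases}\tr(B^*A)/\dim\rho_u,&u=u',\\0,&u\ne u'.\end{cases}
\]
Fix $t\in S(n)$, and expand $Z(htx)$ and $Z(ht)$ by \eqref{expand}. A coloring $u$ occurs in both expansions exactly when $s,t\in S_u$. For such $u$ we take $A=\rho_u(tx)$ and $B=\rho_u(t)$, so that $B^*A=\rho_u(x)$. Therefore
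\[
\frac1{|G|^n}\sum_{h\in G^n}Z(htx)\overline{Z(ht)}
=\sum_{u:\,s,t\in S_u}\theta_u(x)\,a_u(ts)\overline{a_u(t)}.
\]
Now sum over $t\in S(n)$. The left side becomes $(\tau)_n\chi_\bz(x)$ by \eqref{chi}. On the right, $S_u$ is a direct product, so $\sum_{t\in S_u}a_u(ts)\overline{a_u(t)}=\prod_lQ_{a_l}(s^{(l)})$. \qed

\section{The spectral measure of $\chi_\bz$}
\subsection{The generalized Thoma set}
The Thoma cone consists of the triples $\omega=(\alpha,\beta,\delta)$, where $\alpha$ and $\beta$ are nonincreasing sequences of nonnegative numbers and $\sum_i(\alpha_i+\beta_i)\le\delta<\infty$. It carries the topology of coordinatewise convergence. Put
\[
p_1(\omega)=\delta,\qquad p_r(\omega)=\sum_i\alpha_i^r+(-1)^{r-1}\sum_i\beta_i^r\quad(r\ge2).
\]
The function $p_r$ is homogeneous of degree $r$. It is standard that on the compact set $\{\delta\le1\}$ these functions are continuous and separate points, cf.\ \cite[\S2]{BO1}.

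The Thoma simplex $\Omega$ is the section $\delta=1$. The generalized Thoma set $\Omega(G)$ consists of the $k$-tuples $\omega=(\omega^{(1)},\ldots,\omega^{(k)})$ of points of the cone whose $\delta$-coordinates add up to $1$. It indexes the extreme characters of $G_\infty$ \cite[Theorem 3.4]{HoHi}:
\begin{equation}\label{f}
\begin{split}
f_\omega(x)&=\prod_C\sum_{l=1}^k\frac{\gamma^l(x_C)}{d_l^{\,|C|}}\,p_{|C|}\bigl(\omega^{(l)}\bigr)\\
&=\sum_{u:\,s\in S_u}\theta_u(x)\prod_Cp_{|C|}\bigl(\omega^{(u(C))}\bigr),\qquad x=(g,s)\in G_n.
\end{split}
\end{equation}
In \cite{S1} the same function is written in terms of Schur functions; see Remark \ref{RemF}. The \emph{spectral measure} $P_\bz$ is the probability measure on $\Omega(G)$ such that
\begin{equation}\label{spec}
\chi_\bz(x)=\int_{\Omega(G)}f_\omega(x)\,P_\bz(d\omega),\qquad x\in G_\infty .
\end{equation}
For trivial $G$ this is the definition of the measure $P_a$ of \cite{KOV}, and it reads
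\begin{equation}\label{Pa}
Q_a(s)=(|a|^2)_m\int_\Omega\prod_Cp_{|C|}(\omega)\,P_a(d\omega),\qquad s\in S(m).
\end{equation}
Let $P_0$ be any probability measure on $\Omega$. Then \eqref{Pa} also holds for $a=0$, since both sides vanish when $m\ge1$.

\subsection{Description of $P_\bz$}
A gamma variable with parameter $\kappa>0$ has density $v^{\kappa-1}e^{-v}/\Gamma(\kappa)$ on $v>0$. For $\kappa=0$ it is identically zero. Its $m$th moment is $(\kappa)_m$.

Let $\xi_1,\ldots,\xi_k$ be independent gamma variables with parameters $\tau_1,\ldots,\tau_k$, and put $\xi=\sum_l\xi_l$ and $\delta_l=\xi_l/\xi$. The law of $(\delta_1,\ldots,\delta_k)$ is the Dirichlet distribution $D(\tau_1,\ldots,\tau_k)$. As is well known, this vector is independent of $\xi$, and $\xi$ is a gamma variable with parameter $\tau$. Hence
\begin{equation}\label{Dir}
\E\prod_l\delta_l^{n_l}=\frac{\prod_l(\tau_l)_{n_l}}{(\tau)_n},\qquad n=n_1+\cdots+n_k.
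\end{equation}

\begin{thm}\label{ThmMain}
Let $\omega_1,\ldots,\omega_k$ be independent random points of $\Omega$ with laws $P_{a_1},\ldots,P_{a_k}$. Let $(\delta_1,\ldots,\delta_k)$ be independent of them, with law $D(\tau_1,\ldots,\tau_k)$. Then the law of
\[
\omega=(\delta_1\omega_1,\ldots,\delta_k\omega_k)
\]
is the unique probability measure $P_\bz$ on $\Omega(G)$ satisfying \eqref{spec}.
\end{thm}

If $a_l=0$, then $\delta_l=0$, so the choice of $P_0$ does not matter.

\subsection{Proof of Theorem \ref{ThmMain}}\label{ProofMain}
Let $s\in S_u$. By homogeneity and independence, and then by \eqref{Dir} and \eqref{Pa},
\begin{align*}
\E\prod_Cp_{|C|}\bigl(\delta_{u(C)}\omega_{u(C)}\bigr)
&=\Bigl(\E\prod_l\delta_l^{n_l}\Bigr)\prod_l\E\prod_{C:\,u(C)=l}p_{|C|}(\omega_l)\\
&=\frac1{(\tau)_n}\prod_lQ_{a_l}\bigl(s^{(l)}\bigr).
\end{align*}
Multiply by $\theta_u(x)$ and sum over $u$. By \eqref{f} and \eqref{key} the result is $\E f_\omega(x)=\chi_\bz(x)$, which is \eqref{spec}.

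Uniqueness is known \cite{HoHi}, and is also easy to check directly. In \eqref{spec} take $x$ with cycle lengths $r_1,\ldots,r_m$ and cycle-products $v_1,\ldots,v_m$. Multiply by $\prod_jd_{l_j}^{\,r_j}\overline{\gamma^{l_j}(v_j)}$ and average over $v\in G^m$. The right side becomes the integral of $\prod_jp_{r_j}(\omega^{(l_j)})$. So $\chi_\bz$ determines all these integrals, and by the Stone--Weierstrass theorem they determine the measure. \qed

\subsection{An example}\label{SecExample}
Let $G=\{1,-1\}$, $z(1)=3$ and $z(-1)=1$. Then $(a_1,a_2)=(2,1)$ and $\tau=5$. For the transposition $x=(12)\in G_2$, the definition \eqref{chi} gives
\[
\chi_\bz(x)=\frac{2}{4\cdot30}\sum_{g,h\in G}z(g)z(h)z(gh)=\frac35 .
\]
On the other hand, $f_\omega(x)=p_2(\omega^{(1)})+p_2(\omega^{(2)})$, and by \eqref{Dir} and \eqref{Pa}
\[
\E\delta_1^2=\frac23,\qquad \E\delta_2^2=\frac1{15},\qquad \int_\Omega p_2\,dP_a=\frac{a+\bar a}{|a|^2+1}.
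\]
The pair $(P_{a_1},P_{a_2})=(P_2,P_1)$ gives $\frac23\cdot\frac45+\frac1{15}=\frac35$, as it should. The pair $(P_{z_1},P_{z_2})=(P_3,P_1)$ gives $\frac7{15}$, and $(P_1,P_3)$ gives $\frac{53}{75}$. Thus Theorem \ref{ThmMain} is false with $z_l$ in place of $a_l$, however the classes are labeled.

\section{The multiple $z$-measures}
\subsection{Irreducible characters of $G_n$}
We recall their standard description \cite[Chapter 4]{JK}, \cite[Chapter I, Appendix B]{M}. Let $\Lambda=(\lambda^{(1)},\ldots,\lambda^{(k)})$ be a $k$-tuple of partitions of total size $|\Lambda|=n$. Choose a coloring $u$ with $n_l=|\lambda^{(l)}|$. Tensor $\rho_u$ with the representation of $S_u$ whose character is $\prod_l\chi^{\lambda^{(l)}}$, and induce to $G_n$. This gives each irreducible representation once.

The cosets of $G^n\rtimes S_u$ correspond to the colorings with the same numbers $n_l$. So the induced character and its degree are
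\begin{equation}\label{ind}
\begin{split}
\chi^\Lambda(x)&=\sum_u\theta_u(x)\prod_ld_l^{\,n_l}\chi^{\lambda^{(l)}}\bigl(s^{(l)}\bigr),\\
\DIM\Lambda&=n!\prod_l\frac{d_l^{\,n_l}\dim\lambda^{(l)}}{n_l!},
\end{split}
\end{equation}
where $u$ runs over the colorings with $s\in S_u$ and $n_l=|\lambda^{(l)}|$ for all $l$.

\subsection{Expansion of $\chi_\bz$}
Put $\sigma_\lambda(a)=\prod_{\Box\in\lambda}(a+c(\Box))/h(\Box)$, where $c(\Box)$ is the content and $h(\Box)$ is the hook length.

\begin{thm}\label{ThmZ}
On $G_n$ we have
\[
\chi_\bz=\sum_{|\Lambda|=n}M_\bz^{(n)}(\Lambda)\frac{\chi^\Lambda}{\DIM\Lambda},\qquad
M_\bz^{(n)}(\Lambda)=\frac{n!}{(\tau)_n}\prod_{l=1}^k\bigl|\sigma_{\lambda^{(l)}}(a_l)\bigr|^2.
\]
\end{thm}

The ordinary $z$-measure with parameter $a$ gives a partition $\lambda$ of $m$ the weight $m!\,|\sigma_\lambda(a)|^2/(|a|^2)_m$, so this is Theorem 8.1 of \cite{S1}.

\begin{proof}
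Consider the Frobenius formula $\prod_Cp_{|C|}=\sum_\lambda\chi^\lambda(s)\,\mathsf s_\lambda$ for $s\in S(m)$. When all power sums are set equal to $a$, the Schur function $\mathsf s_\lambda$ becomes $\sigma_\lambda(a)$ \cite[I.3, Example 4]{M}. Thus $a^{[s]}=\sum_\lambda\sigma_\lambda(a)\chi^\lambda(s)$, and the orthogonality of characters of $S(m)$ gives, as in \cite{KOV},
\[
Q_a(s)=\sum_{|\lambda|=m}\frac{m!}{\dim\lambda}\,|\sigma_\lambda(a)|^2\chi^\lambda(s).
\]
Substitute this into \eqref{key}. The terms belonging to a given $\Lambda$ add up to
\[
M_\bz^{(n)}(\Lambda)\cdot\frac1{n!}\sum_u\theta_u(x)\prod_l\frac{n_l!\,\chi^{\lambda^{(l)}}(s^{(l)})}{\dim\lambda^{(l)}},
\]
with $u$ as in \eqref{ind}. By \eqref{ind} this is $M_\bz^{(n)}(\Lambda)\chi^\Lambda(x)/\DIM\Lambda$.
\end{proof}

\begin{rem}\label{RemF}
Apply the Frobenius formula to each color in the second line of \eqref{f}, and use \eqref{ind}. This gives
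\[
f_\omega=\sum_{|\Lambda|=n}\chi^\Lambda\prod_ld_l^{-|\lambda^{(l)}|}\,\mathsf s_{\lambda^{(l)}}\bigl(\omega^{(l)}\bigr)
\]
on $G_n$, which is the expression taken as the definition of $f_\omega$ in \cite[Proposition 9.5]{S1}.
\end{rem}

\section{The point process attached to $P_\bz$}
\subsection{The Whittaker process}
For a point $\omega$ of the Thoma cone, let $X(\omega)$ be the configuration in $\R\setminus\{0\}$ formed by the nonzero numbers $\alpha_i$ and $-\beta_i$. Let $a\neq0$, let $\omega$ have law $P_a$, and let $\eta$ be an independent gamma variable with parameter $|a|^2$. Then $X(\eta\omega)$ is the Whittaker process with parameter $a$.

Its $m$th correlation function $\varrho_m^a$ is the density of the expected counting measure of ordered $m$-tuples of distinct particles. As in \cite{S1}, we quote its value from \cite[Theorem III]{BO1}, in the notation of \cite[\S5]{BO2}:
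\[
\varrho_m^a(x_1,\ldots,x_m)=\det[K_a(x_i,x_j)]_{i,j=1}^m,
\]
where for $x,y>0$
\begin{align*}
K_a(\pm x,\pm y)&=\frac{A_\pm(x)B_\pm(y)-B_\pm(x)A_\pm(y)}{x-y},\\
K_a(\pm x,\mp y)&=\pm\frac{A_\pm(x)A_\mp(y)+B_\pm(x)B_\mp(y)}{x+y},
\end{align*}
and, with $a=a'+ia''$ and $W$ the Whittaker function,
\[
A_\pm(x)=\frac{|a|^{1/2}\,W_{\pm a'+\frac12,\,ia''}(x)}{|\Gamma(1\pm a)|\sqrt x},\qquad
B_\pm(x)=\frac{|a|^{3/2}\,W_{\pm a'-\frac12,\,ia''}(x)}{|\Gamma(1\pm a)|\sqrt x}.
\]

\begin{rem}
The cited theorem assumes $a\notin\mathbb Z$. For a positive integer $a=N$, the kernel $K_N$ is the Laguerre kernel \cite[\S14]{BO1}. It describes the spectrum of $YY^*$, where $Y$ is an $N\times N$ matrix of independent standard complex Gaussians. Wick's formula gives $\E\prod_C\tr(YY^*)^{|C|}=Q_N(s)$, cf.\ \cite{HSS}. Moreover, $\tr YY^*$ is a gamma variable with parameter $N^2$, independent of $YY^*/\tr YY^*$. By \eqref{Pa} the spectrum of the latter matrix has law $P_N$, so the formula for $\varrho_m^a$ holds for $a=N$. Replacing $a$ by $-a$ multiplies $Q_a(s)$ by the sign of $s$, and hence interchanges $\alpha$ and $\beta$. This covers $a=-N$.
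\end{rem}

\subsection{Lifting and correlation functions}
Let $\omega\in\Omega(G)$ have law $P_\bz$. Placing $X(\omega^{(l)})$ on level $l$ gives a point process $\mathcal P_\bz$ on $\{1,\ldots,k\}\times(\R\setminus\{0\})$. By Theorem \ref{ThmMain} the levels with $a_l=0$ are empty. We discard them, so that in the next theorem $l$ runs over the indices with $a_l\ne0$. We write $x^{(l)}$ for a list of $n_l$ points on level $l$.

\begin{thm}\label{ThmCorr}
\textup{(a)} Multiply each level $l$ of $\mathcal P_\bz$ by a gamma variable $\eta_l$ with parameter $\tau_l$, the $\eta_l$ being independent of each other and of $\mathcal P_\bz$. The resulting process has correlation functions
\[
\widetilde\varrho\bigl((x^{(l)})_l\bigr)=\frac{\Gamma(\tau)}{\prod_l\Gamma(\tau_l)}
\int\limits_{\delta_l\ge0,\ \sum_l\delta_l=1}\ \prod_l\varrho_{n_l}^{a_l}\Bigl(\frac{x^{(l)}}{\delta_l}\Bigr)\delta_l^{\tau_l-n_l-1}\,d\delta .
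\]

\textup{(b)} Instead, multiply all levels by one independent gamma variable $\eta$ with parameter $\tau$. Then the levels become independent Whittaker processes with parameters $a_l$. In particular, the resulting process is determinantal, with kernel $\bigoplus_lK_{a_l}$.
\end{thm}

Part (a) is Theorem 11.2 of \cite{S1} with the corrected parameters.

\begin{proof}
(a) By Theorem \ref{ThmMain}, level $l$ is $\delta_lX(\eta_l\omega_l)$. Given the $\delta_l$, these are independent Whittaker processes dilated by the factors $\delta_l$. So the conditional correlation function is $\prod_l\delta_l^{-n_l}\varrho_{n_l}^{a_l}(x^{(l)}/\delta_l)$. Integrate it against the Dirichlet density $\Gamma(\tau)\prod_l\delta_l^{\tau_l-1}/\Gamma(\tau_l)$.

(b) Now level $l$ is $X(\eta\delta_l\omega_l)$. The vector $(\eta\delta_l)_l$ has the law of $(\xi\delta_l)_l=(\xi_l)_l$, whose entries are independent gamma variables with parameters $\tau_l$.
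\end{proof}

\begin{rem}\label{RemCorr}
In the example of Section \ref{SecExample}, lift the first level with the parameter $|z_1|^2=9$, as printed in \cite{S1}. The expected sum of $x|x|$ over that level is $(9)_2\cdot\frac23\cdot\frac45=48$. The formula in (a) with $\varrho^{z_1}$ in place of $\varrho^{a_1}$ would give $(9)_2\cdot\frac23\cdot\frac35=36$. So the correction is needed here too.
\end{rem}

\section{Wreath products with a compact group}\label{SecCompact}
As in \cite{S2}, let $G$ be a compact group with at most countably many irreducible representations, and let $z:G\to\C\setminus\{0\}$ be a continuous class function. We keep all definitions, with $l$ running over the irreducible representations and with averages over $G$ replaced by Haar integrals.

\begin{thm}
Theorems \ref{ThmChar} and \ref{ThmMain} hold in this setting.
\end{thm}

\begin{proof}
Three points need checking. First, the substitution $g_j\mapsto g_jg_{n+1}$ preserves Haar measure. So the integral of $|\varepsilon|^2$ over a fiber of $\pr$ is $n+\tau$, and Section \ref{SecRep} goes through.

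Second, for fixed $y\in G_n$ and Haar distributed $h\in G^n$, the cycle-products of $hy$ are independent and Haar distributed. The series $z=\sum_la_l\gamma^l$ converges in $L^2(G)$. Hence the expansion \eqref{expand} of $h\mapsto Z(hy)$ converges in $L^2(G^n)$, and Parseval's identity applies as in Section \ref{ProofChar}.

Third, $\sum_l\tau_l=\tau<\infty$. So $\xi$ is finite almost surely, and \eqref{Dir} follows from the finite case by merging the colors with $n_l=0$. On $\Omega(G)$ we have $|p_r(\omega^{(l)})|\le p_1(\omega^{(l)})$ and $\sum_lp_1(\omega^{(l)})=1$. Since $|\theta_u|\le1$, the absolute values of the terms in \eqref{f} add up to at most $1$. This justifies the termwise integrations in Section \ref{ProofMain}. The Stone--Weierstrass theorem is applied on the product of countably many copies of $\{\delta\le1\}$, a compact metrizable space containing $\Omega(G)$ as a Borel subset.
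\end{proof}

\end{document}
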